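\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\newcommand{\Hom}{{\rm Hom}}

\begin{document}
\title{Countable Mackey groups are discrete or bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a countable locally quasi-convex group has a Mackey topology if and only if it is of finite exponent or all of its characters are continuous. We also determine all metrizable Mackey groups: a metrizable locally quasi-convex group is Mackey if and only if it is $g$-barrelled or every pointwise compact set $K$ of continuous characters has a finite multiple $mK$, $m\ge1$.

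In particular, $\Z$ with a $p$-adic topology has no Mackey topology at all, and the only Mackey topology on $\Z$ is the discrete one. This answers questions of Au{\ss}enhofer, de la Barrera Mayoral and Dikranjan. It also follows that a product of two Mackey groups need not have a Mackey topology.
\end{abstract}

\maketitle

\section{Introduction and Notation}

By the Mackey--Arens theorem, the locally convex topologies on a vector space which have a prescribed dual include a finest one, and a metrizable locally convex topology is always the finest one for its dual. Chasco, Mart\'{\i}n-Peinador and Tarieladze \cite{CMT} began the study of these two statements for abelian topological groups. Both are now known to fail in general. We determine exactly when the first holds for countable groups, and exactly when the second holds.

All groups are abelian. A group $G$ is {\bf bounded} if $mG=\{0\}$ for some $m\in\N=\{1,2,\dots\}$. For $t\in\T=\R/\Z$ let $|t|$ be the distance from $t$ to $0$, and put $\T_+=\{t:|t|\le\frac14\}$. We write $G^*=\Hom(G,\T)$ for the group of all {\bf characters} and $G^\wedge$ for the {\bf dual group}, which consists of the continuous ones. \emph{The group $G^*$ and all its subsets carry the topology of pointwise convergence}, so $G^*$ is compact. The {\bf polar} of $U\subseteq G$ is $U^\triangleright=\{\chi\in G^\wedge:\chi(U)\subseteq\T_+\}$, and for $S\subseteq G^*$ we put $S^\triangleleft=\{x\in G:\chi(x)\in\T_+\text{ for all }\chi\in S\}$. A Hausdorff group is {\bf locally quasi-convex} if the neighborhoods $U$ of $0$ with $U=(U^\triangleright)^\triangleleft$ form a basis at $0$.

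Let $G$ be locally quasi-convex and $H=G^\wedge$. A locally quasi-convex topology on $G$ is {\bf compatible} if its dual group is $H$. The weak topology $\sigma(G,H)$ is the coarsest compatible topology. A finest one, if it exists, is the {\bf Mackey topology}, and $G$ is a {\bf Mackey group} if this is its given topology. The group $G$ is {\bf $g$-barrelled} if all compact subsets of $H$ are equicontinuous. Such groups are Mackey \cite{CMT}.

Metrizable groups which are not Mackey were first found in \cite{DMT}. Au{\ss}enhofer and de la Barrera Mayoral \cite{AB} proved that no non-discrete Hausdorff linear topology on $\Z$ is Mackey. By \cite{ABDM}, every metrizable locally quasi-convex topology on a bounded group is Mackey, whereas every unbounded group carries \emph{some} metrizable locally quasi-convex topology which is not. Au{\ss}enhofer \cite{Aus} and Gabriyelyan \cite{Gab1} showed that the free abelian topological group over a convergent sequence has no Mackey topology. This was extended in \cite{Gab2} to free abelian groups over all non-discrete zero-dimensional metrizable spaces.\footnote{We also recall a result of Au{\ss}enhofer that $\Z^{(\N)}$, with the topology induced by $\Z^\N$, has no Mackey topology. We cannot give a precise reference, and claim no priority for this case.} Criteria in terms of polar topologies are given in \cite{Gab3}, and \cite{AD} is a survey. These results lead to three questions:
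\begin{enumerate}
\item Which metrizable locally quasi-convex groups are Mackey?
\item Which countable locally quasi-convex groups have a Mackey topology?
\item Does $\Z$ with a non-discrete linear topology have a Mackey topology \cite[Question 5.1]{AB}? Is any non-discrete metrizable topology on $\Z$ Mackey ({\bf Dikranjan}, \cite[Questions 5.4--5.7]{AB})?
\end{enumerate}

We answer all three. Let us say that $H$ is {\bf of bounded type} if for every compact $K\subseteq H$ there is $m\in\N$ such that $mK=\{m\chi:\chi\in K\}$ is finite.
\begin{itemize}
\item A metrizable locally quasi-convex group is Mackey if and only if it is $g$-barrelled or its dual is of bounded type (Theorem \ref{metrizable}).
\item A countable locally quasi-convex group $G$ has a Mackey topology if and only if $G$ is bounded or $G^\wedge=G^*$ (Theorem \ref{countable}). If $G$ is unbounded, there are always two compatible topologies whose supremum is discrete.
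\item The only Mackey topology on $\Z$, metrizable or not, is the discrete one (Corollary \ref{integers}).
\end{itemize}
The method also applies to many non-metrizable uncountable groups. For instance, a separable connected locally quasi-convex group is Mackey if and only if it is $g$-barrelled (Corollary \ref{connected}).

\vspace{0.3cm}

Here is the plan of the proofs. A compact set of characters is a \emph{Kronecker set} if every continuous $\T$-valued function on it is a uniform limit of evaluations at points of $G$. We introduce a weaker property, which the lacunary sequences of \cite{AB} also have, and show that uniform convergence on a set with this property creates no new characters. We then place a given compact set $K\subseteq H$ inside a difference $S_1-S_0$ of two such sets. A Mackey topology makes $S_0$ and $S_1$ equicontinuous, and hence also $K$.

Decompositions into two Kronecker sets are classical in harmonic analysis, where they are obtained by Kaufman's category method \cite{Kau}; see the Lemma in \cite{Sae}. That method perturbs a map into a complete group. Our perturbations must stay inside $H$, which may be a countable torsion group and then contains no non-empty Kronecker set. We therefore replace the category argument by a recursion along a derivative of Cantor--Bendixson type.

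\section{Compact sets of characters}

In Sections 2--4, $(G,\tau)$ is a locally quasi-convex group and $H=G^\wedge$. For $S\subseteq G^*$ let
$$\|x\|_S=\sup_{\chi\in S}|\chi(x)|\qquad(x\in G),$$
with $\|x\|_\emptyset=0$, and let $\tau_S$ be the group topology defined by $\|\cdot\|_S$. The topology
$$\nu_S=\sigma(G,H)\vee\tau_S$$
is locally quasi-convex (cf.\ \cite[Proposition 3.1]{AB}).

We use the following standard facts without comment. If $t,2t,\dots,nt\in\T_+$, then $|t|\le\frac1{4n}$. Hence a character which maps a neighborhood of $0$ into $\T_+$ is continuous. Polars of neighborhoods of $0$ are compact and equicontinuous, every equicontinuous set lies in such a polar, and $\tau$ is the supremum of the $\tau_S$ with $S$ such a polar. A set $S$ is equicontinuous if and only if $\tau_S\le\tau$. Finite unions, sums and differences of equicontinuous sets are equicontinuous.

We include a proof of one more standard fact.

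\begin{lemma}\label{join}
For every group topology $\nu$ on $G$, Hausdorff or not, $(G,\nu\vee\sigma(G,H))^\wedge=(G,\nu)^\wedge+H$.
\end{lemma}

\begin{proof}
Let $\psi$ be continuous for $\nu\vee\sigma(G,H)$. Then it is continuous for $\nu\vee\tau_F$ with some finite $F=\{\chi_1,\dots,\chi_n\}\subseteq H$. Put $u=(\chi_1,\dots,\chi_n)$ and
$$\Lambda=\bigcap_V\overline{\{(u(x),\psi(x)):x\in V\}}\subseteq\T^n\times\T,$$
where $V$ runs through the $\nu$-neighborhoods of $0$. This is a compact subgroup, and by the continuity of $\psi$ it meets $\{0\}\times\T$ only in $0$. So $\Lambda$ is the graph of a continuous character of a closed subgroup of $\T^n$. Extend it to a continuous character $w$ of $\T^n$. By compactness, $\psi(x)-w(u(x))\to0$ as $x\to0$ in $\nu$. Since $w\circ u\in H$, we get $\psi\in(G,\nu)^\wedge+H$. The other inclusion is clear.
\end{proof}

The next proposition is the easy half of our results. For bounded groups it is essentially known, see \cite{ABDM}.

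\begin{proposition}\label{easy}
If $H$ is of bounded type, then $G$ has a Mackey topology. If in addition $G$ is metrizable, then $G$ is a Mackey group.
\end{proposition}

\begin{proof}
Let $\mu$ be the supremum of the directed family of all $\nu_L$, where $L$ is a compact subgroup of $H$. A $\mu$-continuous character is continuous for a single $\nu_L$. A $\tau_L$-continuous character vanishes on the annihilator of $L$, so it belongs to $L$ by Pontryagin duality. Hence $\mu$ is compatible by Lemma \ref{join}.

Let $\nu$ be compatible and let $K$ be the polar of a $\nu$-neighborhood of $0$. Choose $m\in\N$ and a finite $F\subseteq K$ with $mF=mK$. Then $K\subseteq F+K_1$, where $K_1=\{\chi\in K-F:m\chi=0\}$. The set $K_1$ is $\nu$-equicontinuous and its members take values in $\frac1m\Z/\Z$. So $N=\bigcap_{\chi\in K_1}\ker\chi$ is $\nu$-open, and $L=N^\triangleright$ is a compact subgroup of $H$ containing $K_1$. Thus $\tau_K\le\nu_L$, which proves $\nu\le\mu$.

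If $G$ is metrizable, $H$ is a countable union of compact equicontinuous sets. By Baire's theorem, one of them contains a non-empty open subset of a given compact subgroup $L$. Finitely many translates of this subset cover $L$, so $L$ is equicontinuous. Hence $\mu\le\tau$.
\end{proof}

The failure of bounded type is measured by the following derivative.

\begin{definition}
For a compact $Q\subseteq G^*$, let $Q^\sharp$ be the set of all $p\in Q$ such that for every neighborhood $U$ of $p$ and every $m\in\N$ there is $q\in U\cap Q$ with $mq\ne mp$. Put $Q^{[0]}=Q$ and $Q^{[\alpha+1]}=(Q^{[\alpha]})^\sharp$, and take intersections at limit ordinals.
\end{definition}

The set $Q^\sharp$ is closed. The operation $\sharp$ preserves inclusions and commutes with translations.

\begin{lemma}\label{derivative}
Let $P,Q\subseteq G^*$ be compact.
\begin{enumerate}
\item $Q^\sharp=\emptyset$ if and only if $mQ$ is finite for some $m\in\N$.
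\item If $P^{[\alpha]}\neq\emptyset$ and $Q^\sharp\ne\emptyset$, then $(P+Q)^{[\alpha+1]}\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By compactness, both conditions say that multiplication by some $m$ is locally constant on $Q$.

(2) Let $p\in P^{[\alpha]}$. For $q\in Q$ we have $p+q\in(P+q)^{[\alpha]}\subseteq(P+Q)^{[\alpha]}$. So $p+Q\subseteq(P+Q)^{[\alpha]}$, and therefore $p+Q^\sharp\subseteq(P+Q)^{[\alpha+1]}$.
\end{proof}

\begin{definition}
A character $\gamma$ is {\bf $\eps$-free} over a finite set $\Gamma\subseteq G^*$ if for every $t\in\T$ there is $y\in G$ with $\|y\|_\Gamma\le\eps$ and $|\gamma(y)-t|\le\eps$. A finite or infinite sequence $\gamma_1,\gamma_2,\dots$ is {\bf triangular} if each $\gamma_n$ is $2^{-n}$-free over $\{\gamma_j:j<n\}$.
\end{definition}

\begin{lemma}\label{free}
Let $Q\subseteq G^*$ be compact, $U$ a neighborhood of a point $p\in Q^\sharp$, $\eps>0$, and let $\Gamma,\Delta\subseteq G^*$ be finite. Then there is $q\in U\cap Q$ such that $\gamma+q$ is $\eps$-free over $\Gamma$ for every $\gamma\in\Delta$.
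\end{lemma}

\begin{proof}
Let $V=\{y\in G:\|y\|_{\Gamma\cup(\Delta+p)}\le\eps/3\}$. As finite powers of $\T$ are totally bounded, $G=F+V$ for a finite set $F$. Fix an integer $M>3/\eps$. Choose $q\in U\cap Q$ such that $\alpha=q-p$ satisfies $M!\,\alpha\neq0$ and $|\alpha(z)|\le\eps/3$ for all $z\in F$.

The subgroup $\alpha(G)$ of $\T$ has more than $M$ elements. So, given $t\in\T$, there is $w\in G$ with $|\alpha(w)-t|\le\eps/3$. Write $w=z+y$ with $z\in F$ and $y\in V$. Then $\|y\|_\Gamma\le\eps$, and for $\gamma\in\Delta$
\[|(\gamma+q)(y)-t|\le|(\gamma+p)(y)|+|\alpha(z)|+|\alpha(w)-t|\le\eps.\qedhere\]
\end{proof}

\begin{lemma}\label{interpolation}
Let $\gamma_1,\dots,\gamma_k$ be triangular, $0\le a\le k$, and let $t_1,\dots,t_k\in\T$ with $t_n=0$ for $n\le a$. Then there is $y\in G$ with $|\gamma_n(y)-t_n|\le2^{-a}$ for all $n\le k$.
\end{lemma}

\begin{proof}
For $n=a+1,\dots,k$ in turn, choose $y_n$ with $|\gamma_j(y_n)|\le2^{-n}$ for $j<n$ and $|\gamma_n(y_{a+1}+\dots+y_n)-t_n|\le2^{-n}$. For $y=y_{a+1}+\dots+y_k$ each error is at most $\sum_{n>a}2^{-n}=2^{-a}$.
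\end{proof}

\section{Constructing almost Kronecker maps}

In this section we produce the sets of characters which will define our compatible topologies.

\begin{definition}\label{aK}
Let $X$ be a zero-dimensional compact Hausdorff space. A continuous map $g:X\to H$ is {\bf almost Kronecker} if for every $\delta>0$ there is a closed set $Y\subseteq X$ such that
\begin{enumerate}
\item $g(Y)$ is equicontinuous, and
\item for every locally constant $\phi:X\to\T$ which vanishes on $Y$ there is $y\in G$ with $|g(c)(y)-\phi(c)|\le\delta$ for all $c\in X$.
\end{enumerate}
\end{definition}

\begin{example}
Let $b_0=1$, $b_n\mid b_{n+1}$ and $b_{n+1}/b_n\to\infty$, and give $\Z$ the linear topology with basis $(b_n\Z)$. The inclusion of $X=\{0\}\cup\{\frac1{b_j}+\Z:j\in\N\}$ into the dual is almost Kronecker. Indeed, take $Y=\{0\}\cup\{\frac1{b_j}+\Z:j\le a\}$. If $\phi$ is supported by the indices $a<j\le n$, choose successively the digits $|k_j|\le b_j/(2b_{j-1})$ of $y=\sum_{j=a+1}^nk_jb_{j-1}$ so that $y/b_j+\Z$ is nearest to its target. All errors are at most $\sup_{j>a}b_{j-1}/b_j$. Thus Theorem \ref{dual} below contains \cite[Theorem 4.4]{AB}.
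\end{example}

For an ordinal $\xi=\lambda+k$, with $\lambda$ zero or a limit ordinal and $k$ finite, we have $2\cdot\xi=\lambda+2k$. The Cantor--Bendixson rank of a point $c$ in a countable compact space is denoted by $\rho(c)$; isolated points have rank $0$.

\begin{proposition}\label{perturb}
Let $X$ be an infinite zero-dimensional compact metrizable space, $f:X\to H$ continuous, and $P\subseteq H$ compact and metrizable. Assume that
\begin{enumerate}
\item[(a)] $P^\sharp=P\ne\emptyset$, or
\item[(b)] $X$ is countable and $P^{[2\cdot\xi+2]}\neq\emptyset$, where $\xi=\max_{c\in X}\rho(c)$.
\end{enumerate}
Then there is a continuous $h:X\to P$ such that both $h$ and $f+h$ are almost Kronecker.
\end{proposition}

\begin{proof}
Fix metrics on $X$ and $P$, and put $f_0=0$, $f_1=f$. To every $c\in X$ we attach a clopen neighborhood $O_c$ and a compact set $Q_c\subseteq P$ such that
\begin{equation}\label{ranks}
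Q_c^{\sharp\sharp}\ne\emptyset,\qquad\text{and}\qquad Q_c\subseteq Q_d^{\sharp\sharp}\quad\text{for all }d\in O_c\setminus\{c\}.
\end{equation}
In case (a) take $O_c=X$ and $Q_c=P$. In case (b) take $Q_c=P^{[2\cdot\rho(c)]}$, and choose $O_c$ so that its other points have rank less than $\rho(c)$.

Call $(W,c)$ a \emph{cell} if $W$ is clopen and $c\in W\subseteq O_c$. Every clopen set $W$ has a finite partition into cells. To see this, cover it by finitely many sets $W\cap O_c$ with $c\in W$, give these points $c$ pairwise disjoint clopen neighborhoods inside $W\cap O_c$, and assign each remaining point of $W$ to the first $O_c$ which contains it.

A \emph{state} is a finite list $(W_n,c_n,U_n,p_n)_{n\le k}$ such that
\begin{itemize}
\item the $(W_n,c_n)$ are cells which partition $X$;
\item $U_n$ is open in $P$ and $p_n\in U_n\cap Q_{c_n}^\sharp$;
\item the sequence $(f_i(c_n)+p_n)_{n\le k}$ is triangular for $i=0$ and for $i=1$.
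\end{itemize}
States exist: partition $X$ into cells, put $U_n=P$, and choose the $p_n$ one after another by Lemma \ref{free}, with $Q=Q_{c_n}^\sharp$, $\Delta=\{0,f(c_n)\}$, and $\Gamma$ the set of earlier terms of both sequences.

\medskip
\noindent\underline{Claim:} Let a state $(W_n,c_n,U_n,p_n)_{n\le k}$, an index $i\in\{0,1\}$, a locally constant $\phi:X\to\T$ and $\eta>0$ be given. Let $a\in\{0,\dots,k\}$ be maximal such that $\phi(c_n)=0$ for all $n\le a$, and put $\delta=2^{-a}$. Then there are $y\in G$ and a state $(W_l',c_l,U_l',p_l)_{l\le k'}$, with $k'\ge k$ and the same $c_l,p_l$ for $l\le k$, such that for every $l\le k'$:
\begin{enumerate}
\item[(i)] $W'_l$ and $U_l'$ have diameter at most $\eta$, and there is $n\le k$ with $W_l'\subseteq W_n$ and $\overline{U_l'}\subseteq U_n$;
\item[(ii)] $|(f_i(c)+p)(y)-\phi(c)|\le5\delta$ for all $c\in W_l'$ and $p\in U_l'$.
\end{enumerate}

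\noindent\underline{Proof of the claim:} Let $T\subseteq\T$ be finite and $\delta$-dense. Since $p_n\in Q_{c_n}^\sharp$, Lemma \ref{free} allows us to extend $(f_i(c_n)+p_n)_{n\le k}$ to an auxiliary triangular sequence by appending characters
$$q_{n,t}\in U_n\cap Q_{c_n}\qquad(n\le k,\ t\in T).$$
Lemma \ref{interpolation} gives $y\in G$ with
$$|(f_i(c_n)+p_n)(y)-\phi(c_n)|\le\delta\quad\text{and}\quad|q_{n,t}(y)-t|\le\delta\qquad(n\le k,\ t\in T).$$
The $q_{n,t}$ will not be terms of the sequences of the new state.

The function $\theta(c)=\phi(c)-f_i(c)(y)$ is continuous on $X$. Split each $W_n$ into finitely many clopen sets of diameter at most $\eta$ on which $\theta$ oscillates by at most $\delta$. Let $W_n'$ be the one containing $c_n$, and partition all the others into cells $(W_l',c_l)$, $k<l\le k'$.

We choose $p_{k+1},\dots,p_{k'}$ in turn. Let $W_l'\subseteq W_n$ and take $t\in T$ with $|t-\theta(c_l)|\le\delta$. Since $c_l\in O_{c_n}\setminus\{c_n\}$, \eqref{ranks} gives $q_{n,t}\in Q_{c_l}^{\sharp\sharp}$. Apply Lemma \ref{free} at this point, with $Q=Q_{c_l}^\sharp$ and $\Delta=\{0,f(c_l)\}$. We obtain $p_l\in U_n\cap Q_{c_l}^\sharp$ such that $|p_l(y)-q_{n,t}(y)|\le\delta$ and both $(p_j)_{j\le l}$ and $(f(c_j)+p_j)_{j\le l}$ are triangular.

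Now $|p_l(y)-\theta(c_l)|\le3\delta$ for all $l\le k'$. Let $U_l'$ be an open neighborhood of $p_l$ in $P$ which satisfies (i) and on which $|p(y)-p_l(y)|\le\delta$. Then $|p(y)-\theta(c)|\le5\delta$ for $p\in U_l'$ and $c\in W_l'$. This is (ii), and the claim is proved.

\medskip
There are only countably many pairs $(i,\phi)$ with $i\in\{0,1\}$ and $\phi:X\to\Q/\Z$ locally constant. List them so that each occurs infinitely often. Starting from any state, apply the claim repeatedly, using the $j$-th pair and $\eta=1/j$ in step $j$. As $X$ is infinite, the lengths of the states tend to infinity, and we obtain a sequence $(c_n)_{n\in\N}$.

For $c\in X$, consider in each state the set $U_n$ attached to the cell containing $c$. By (i) and the compactness of $P$, these sets have exactly one common point $h(c)$. Thus $h(W_n)\subseteq U_n$ in every state, and so $h$ is continuous.

Finally, let $i\in\{0,1\}$, $a\in\N$ and $Y=\{c_1,\dots,c_a\}$. The image of $Y$ under $f_i+h$ is finite, hence equicontinuous. A locally constant function vanishing on $Y$ is uniformly within $2^{-a}$ of a $\Q/\Z$-valued one, say $\phi$, which also vanishes on $Y$. The pair $(i,\phi)$ is treated in some step with $k\ge a$, and in that step $\delta\le2^{-a}$. By (ii), the element $y$ of that step satisfies $|(f_i+h)(c)(y)-\phi(c)|\le5\cdot2^{-a}$ for all $c\in X$. Since $a$ was arbitrary, $f_i+h$ is almost Kronecker.
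\end{proof}

\begin{corollary}\label{decompose}
Let $K\subseteq H$ be infinite, compact and metrizable. In each of the following cases there are almost Kronecker maps $g_0,g_1:X\to H$ with $K\subseteq g_1(X)-g_0(X)$.
\begin{enumerate}
\item $K$ is a convergent sequence together with its limit, and $H$ contains a compact metrizable set $A$ with $A^\sharp\neq\emptyset$.
\item For every closed $Q\subseteq K$, the set $Q^\sharp$ consists of all non-isolated points of $Q$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Proposition \ref{perturb} with $f(X)=K$ and put $g_0=h$, $g_1=f+h$. A finite sum of compact metrizable subsets of $H$ is compact and metrizable, being a continuous Hausdorff image of their product.

(1) Take $X=K$, $f$ the inclusion, and $P=A+A+A+A$. Here $\xi=1$, and $P^{[4]}\ne\emptyset$ by Lemma \ref{derivative}.

(2) If $K$ is uncountable, let $f$ map the Cantor set onto $K$ and let $P$ be the perfect kernel of $K$. Then (a) holds. If $K$ is countable, take $X=K$ and $f$ the inclusion, and write $\xi=\lambda+k$ as above. Both $K^{[\xi]}$ and $K^\sharp$ are non-empty. By Lemma \ref{derivative}, (b) holds for the sum $P$ of $k+3$ copies of $K$.
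\end{proof}

The compact subsets of the dual of a non-separable metrizable group need not be metrizable. For metrizable groups we therefore use a second construction, on the \v{C}ech--Stone compactification $\beta\N$. A related recursion, carried out inside an equicontinuous set and for another purpose, appears in \cite[Section 3]{Hua}.

\begin{proposition}\label{betaN}
Let $G$ be metrizable. If $G$ is not $g$-barrelled and $H$ is not of bounded type, then there is an almost Kronecker map $\beta\N\to H$ whose range is not equicontinuous.
\end{proposition}

\begin{proof}
Let $B_1\subseteq B_2\subseteq\dots$ be the polars of a decreasing neighborhood basis at $0$. They are compact and cover $H$, and every equicontinuous set lies in one of them.

For a compact $K\subseteq H$ let $K^\flat$ be the closed set of those points of $K$ which have no equicontinuous neighborhood in $K$. By the hypotheses, compactness and Lemma \ref{derivative}, there are compact sets $K,L\subseteq H$ with $K^\flat\ne\emptyset$ and $L^\sharp\neq\emptyset$.

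Baire's theorem, applied to $K^\flat$, gives $p\in K^\flat$ and a closed neighborhood $O$ of $p$ in $G^*$ such that $K^\flat\cap O$ lies in some $B_n$. Note that $p\in(K\cap O)^\flat\subseteq K^\flat\cap O$. We replace $K$ by $(K\cap O)-p$, and treat $L$ in the same way with $\sharp$ instead of $\flat$. Thus we may assume that
$$K^\flat\text{ and }L^\sharp\text{ are equicontinuous and contain }0.$$

We choose recursively $\chi_n\in K$, $\alpha_n\in L$ and finite sets $\emptyset=D_0\subseteq D_1\subseteq\dots\subseteq G$ such that, with $\gamma_n^0=\alpha_n$ and $\gamma_n^1=\chi_n+\alpha_n$:
\begin{enumerate}
\item[(i)] $|\chi_n(y)|\le2^{-n}$ and $|\alpha_n(y)|\le2^{-n}$ for all $y\in D_{n-1}$;
\item[(ii)] $\chi_n\notin B_n$;
\item[(iii)] $\gamma_1^i,\dots,\gamma_n^i$ is triangular for $i=0,1$;
\item[(iv)] for $i=0,1$, $a\le n$ and $t\in\T^n$ with $t_1=\dots=t_a=0$, there is $y\in D_n$ with $|\gamma_j^i(y)-t_j|\le2^{1-a}$ for all $j\le n$.
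\end{enumerate}
Condition (i) only confines $\chi_n$ and $\alpha_n$ to a neighborhood of $0$. So $\chi_n$ exists because $0\in K^\flat$, and then $\alpha_n$ exists by Lemma \ref{free} with $p=0$ and $\Delta=\{0,\chi_n\}$. To obtain $D_n$, apply Lemma \ref{interpolation}, for each $i$ and $a$, to a finite $2^{-a}$-dense set of admissible vectors $t$.

By (ii), every cluster point of $(\chi_n)$ lies in $K^\flat$. Every cluster point of $(\alpha_n)$ lies in $L^\sharp$. Indeed, let $m\in\N$, $2^n>4m$ and $j<n$. By (iii) there is $y$ with $|\alpha_j(y)|\le2^{-n}$ and $|\alpha_n(y)-\frac1{2m}|\le2^{-n}$, whence $m\alpha_n(y)\ne m\alpha_j(y)$. So multiplication by $m$ is not constant on any neighborhood in $L$ of a cluster point.

Extend $n\mapsto\gamma^i_n$ to a continuous map $g_i:\beta\N\to K+L\subseteq H$. By the preceding paragraph, $g_i(\beta\N\setminus\N)\subseteq K^\flat+L^\sharp$. Hence $g_i(Y)$ is equicontinuous for the closed set $Y=(\beta\N\setminus\N)\cup\{1,\dots,a\}$.

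A locally constant $\phi$ which vanishes on $Y$ is supported in $\{a+1,\dots,n\}$ for some $n>a$. By (iv) there is $y\in D_n$ with $|\gamma_j^i(y)-\phi(j)|\le2^{1-a}$ for $j\le n$. By (i) the same estimate holds for $j>n$, and by continuity it extends to $\beta\N$. So $g_0$ and $g_1$ are almost Kronecker. Since $g_1(n)-g_0(n)=\chi_n\notin B_n$ for all $n$, their ranges are not both equicontinuous.
\end{proof}

\section{The dual group of $(G,\nu_{g(X)})$ for an almost Kronecker map $g$}

For a zero-dimensional compact space $X$, every continuous character of $C(X,\T)$ depends on finitely many points of $X$ (see \cite{Pes}). We prove an approximate version of this fact. Its central step, adding many small elements with disjoint supports, adapts the proof of \cite[Theorem 4.4]{AB}.

\begin{theorem}\label{dual}
If $g:X\to H$ is almost Kronecker and $S=g(X)$, then $(G,\nu_S)^\wedge=H$. In particular, if $G$ is a Mackey group, then $S$ is equicontinuous.
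\end{theorem}

\begin{proof}
By Lemma \ref{join} it suffices to show that every $\tau_S$-continuous character $\psi$ belongs to $H$. Choose $\eps>0$ such that $\|x\|_S\le\eps$ implies $\psi(x)\in\T_+$. Then $n\|x\|_S\le\eps$ implies $|\psi(x)|\le\frac1{4n}$, so there is $C\in\N$ with
\begin{equation}\label{lip}
|\psi(x)|\le C\|x\|_S\qquad(x\in G).
\end{equation}
Put
$$r=16C,\qquad N=2rC,\qquad\delta=\frac1{32CN},$$
and take $Y$ for this $\delta$ as in Definition \ref{aK}. Let $\Phi$ be the group of locally constant functions $X\to\T$ vanishing on $Y$. For $\phi\in\Phi$ fix $y_\phi\in G$ with $|g(c)(y_\phi)-\phi(c)|\le\delta$ for all $c\in X$, and put $\Psi(\phi)=\psi(y_\phi)$. From \eqref{lip} we obtain
\begin{equation}\label{add}
|\Psi(\phi+\phi')-\Psi(\phi)-\Psi(\phi')|\le3C\delta,\qquad|\Psi(N\phi)-N\Psi(\phi)|\le(N+1)C\delta\le\tfrac1{16}.
\end{equation}
For a clopen $U\subseteq X$ let $\Phi_U$ be the group of all $\phi\in\Phi$ which vanish outside $U$, and let $s(U)=\sup_{\phi\in\Phi_U}|\Psi(\phi)|$. Call $U$ \emph{negligible} if $s(U)\le\frac18$. Clopen subsets of negligible sets are negligible.

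\medskip
\noindent\underline{Claim 1:} The union of two negligible sets is negligible.

Let $U$ be negligible and $\phi\in\Phi_U$. Since $|\Psi(\phi)|\le\frac18$, \eqref{add} gives $2|\Psi(\phi)|=|2\Psi(\phi)|\le s(U)+3C\delta$. Hence $s(U)\le3C\delta$. If $V$ is negligible too, then $\Phi_{U\cup V}=\Phi_U+\Phi_V$ yields $s(U\cup V)\le9C\delta\le\frac18$.

\medskip
\noindent\underline{Claim 2:} Among any $r$ pairwise disjoint clopen sets $U_1,\dots,U_r$, one is negligible.

Otherwise pick $\phi_j\in\Phi_{U_j}$ with $|\Psi(\phi_j)|>\frac18$. Choose $\theta_j\in\Phi_{U_j}$ with $N\theta_j=\phi_j$ and $|\theta_j|\le\frac1{2N}$ everywhere, and put $y_j=y_{\theta_j}$. By \eqref{add}, $|\psi(y_j)|>\frac1{16N}$. As the $\theta_j$ have disjoint supports, for all $e_1,\dots,e_r\in\{0,1,-1\}$ we have $\|\sum_je_jy_j\|_S\le\frac1{2N}+r\delta=\frac1N$. Therefore
\begin{equation}\label{sums}
\Bigl|\psi\Bigl(\sum_{j=1}^re_jy_j\Bigr)\Bigr|\le\frac CN.
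\end{equation}
In particular, there are signs $e_j$ such that $\psi(e_jy_j)=a_j+\Z$ with real numbers $\frac1{16N}<a_j\le\frac CN$. But then
$$\frac CN=\frac r{16N}<\sum_{j=1}^ra_j\le\frac{rC}N=\frac12,$$
which contradicts \eqref{sums}.

\medskip
Let $F$ be the set of points of $X$ which have no negligible clopen neighborhood. By Claim 2, $F$ is finite, so $E=g(Y\cup F)$ is equicontinuous. By Claim 1 and compactness, every clopen set disjoint from $F$ is negligible.

Let $x\in G$ with $\|x\|_E<\delta$. There is a clopen set $W\supseteq Y\cup F$ with $|g(c)(x)|<\delta$ for all $c\in W$. Approximating $c\mapsto g(c)(x)$ on $X\setminus W$ by a locally constant function, we find $\phi\in\Phi_{X\setminus W}$ with $|g(c)(x)-\phi(c)|\le\delta$ for all $c\in X$. Then $\|x-y_\phi\|_S\le2\delta$, and so
$$|\psi(x)|\le|\Psi(\phi)|+2C\delta\le\tfrac18+2C\delta\le\tfrac14.$$
Thus $\psi$ maps the $\tau$-neighborhood $\{x:\|x\|_E<\delta\}$ into $\T_+$, and $\psi\in H$.
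\end{proof}

\section{Countable, metrizable and separable Mackey groups}

We now combine Sections 3 and 4, beginning with countable groups.

\begin{proposition}\label{two}
Every countable unbounded locally quasi-convex group $G$ has two compatible topologies whose supremum is discrete. If $G^\wedge$ is countable, both can be chosen metrizable.
\end{proposition}

\begin{proof}
The compact group $G^*$ is metrizable; fix a metric $d$. The subgroup $H=G^\wedge$ separates the points of $G$, so it is dense in $G^*$.

For each $m\in\N$ the group $mG$ is infinite. Hence its annihilator $\{\chi\in G^*:m\chi=0\}$ is a closed subgroup of infinite index, and so it is nowhere dense. Choose $\alpha_n\in H$ with $d(0,\alpha_n)<\frac1n$ and $n!\,\alpha_n\ne0$. Then $A=\{0\}\cup\{\alpha_n:n\in\N\}$ is compact and $0\in A^\sharp$.

Enumerate $G\setminus\{0\}$ without repetitions as $(x_n)$. The sets $O_n=\{\chi\in G^*:|\chi(x_n)|>\frac14\}$ are open and non-empty. For a neighborhood $U$ of $0$ in $G^*$, the set $U^\triangleleft$ is compact in the Pontryagin dual of $G^*$, which is the discrete group $G$. So $U^\triangleleft$ is finite, and $U$ meets all but finitely many $O_n$. Hence $d(0,O_n)\to0$, and we can choose $\chi_n\in H\cap O_n$ with $\chi_n\to0$.

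Let $K=\{0\}\cup\{\chi_n:n\in\N\}$. Then $\|x\|_K>\frac14$ for all $x\ne0$, so $\tau_K$ is discrete; in particular $K$ is infinite. By Corollary \ref{decompose}(1), $K\subseteq S_1-S_0$, where $S_0$ and $S_1$ are ranges of almost Kronecker maps. The topologies $\nu_{S_0}$ and $\nu_{S_1}$ are compatible by Theorem \ref{dual}. Their supremum is discrete because $\|\cdot\|_K\le\|\cdot\|_{S_0}+\|\cdot\|_{S_1}$. If $H$ is countable, both are first countable, hence metrizable.
\end{proof}

\begin{theorem}\label{countable}
A countable locally quasi-convex group $G$ has a Mackey topology if and only if $G$ is bounded or $G^\wedge=G^*$. Every countable Mackey group is discrete or bounded.
\end{theorem}

\begin{proof}
If $G$ is bounded, Proposition \ref{easy} applies. If $G^\wedge=G^*$, the discrete topology is compatible. Conversely, if $G$ is unbounded and has a Mackey topology, this topology is discrete by Proposition \ref{two}, and therefore $G^\wedge=G^*$.
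\end{proof}

The case $G=\Z$ gives negative answers to Questions 5.1 and 5.3--5.7 of \cite{AB} (in Question 5.4 the discrete topology has to be excluded).

\begin{corollary}\label{integers}
If $H$ is an infinite proper subgroup of $\T$, there is no finest locally quasi-convex topology on $\Z$ with dual $H$. In particular, $\Z$ with a non-discrete Hausdorff linear topology has no Mackey topology. The only Mackey topology on $\Z$ is the discrete one.
\end{corollary}

It is asked in \cite[Section 3]{ABDM} whether a group with an open Mackey subgroup is Mackey, and products of two Mackey groups are studied in \cite{Gab3}.

\begin{corollary}
Let $\Z$ be discrete and let $B=\bigoplus_\N\Z/2\Z$ carry the topology induced by the product. Then $\Z$ and $B$ are metrizable Mackey groups and $B$ is open in $\Z\times B$, but $\Z\times B$ has no Mackey topology.
\end{corollary}

\begin{proof}
The group $B$ is Mackey by Proposition \ref{easy}. Since $B^\wedge$ is countable and $B^*$ is not, the countable unbounded group $\Z\times B$ has discontinuous characters. Apply Theorem \ref{countable}.
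\end{proof}

We turn to metrizable groups of arbitrary cardinality.

\begin{theorem}\label{metrizable}
A metrizable locally quasi-convex group is a Mackey group if and only if it is $g$-barrelled or its dual is of bounded type.
\end{theorem}

\begin{proof}
If $G$ is $g$-barrelled, it is Mackey, because polars of neighborhoods in any compatible topology are compact. If $G^\wedge$ is of bounded type, use Proposition \ref{easy}. If neither condition holds, $G$ is not Mackey by Proposition \ref{betaN} and Theorem \ref{dual}.
\end{proof}

Gabriyelyan proved that a space $C_p(X)$ is a Mackey group exactly when it is barrelled \cite{Gab4}. We obtain the same for all metrizable locally convex spaces.

\begin{corollary}\label{torsionfree}
A metrizable locally quasi-convex group with torsion-free dual, for instance a connected one, is Mackey if and only if it is $g$-barrelled. A metrizable real locally convex space is a Mackey group if and only if it is barrelled.
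\end{corollary}

\begin{proof}
In a torsion-free dual of bounded type all compact sets are finite, so the group is $g$-barrelled. This gives the first assertion.

Barrelled spaces are Mackey groups \cite{CMT}. Let $E$ be a metrizable locally convex space which is not barrelled, with a decreasing basis $(U_n)$ of balanced neighborhoods of $0$. Some pointwise bounded set of continuous linear forms is unbounded on every $U_n$. Choose $u_n$ in this set and $x_n\in U_n$ with $u_n(x_n)=n/2$. The characters $\chi_n=\frac1nu_n+\Z$ converge to $0$, while $x_n\to0$ and $\chi_n(x_n)=\frac12+\Z$. So $E$ is not $g$-barrelled, and hence it is not a Mackey group.
\end{proof}

Finally, metrizability can be replaced by separability when there are few open subgroups. If $G$ is separable, restriction to a countable dense set embeds each compact subset of $G^\wedge$ into $\T^\N$, so these sets are metrizable.

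\begin{theorem}\label{separable}
Let $G$ be a Mackey group such that all compact subsets of $G^\wedge$ are metrizable and every bounded discrete quotient of $G$ is finite. (Both conditions hold if $G$ is separable and either connected or precompact.) Then $G$ is $g$-barrelled or $G^\wedge$ is of bounded type.
\end{theorem}

\begin{proof}
Suppose that $H=G^\wedge$ is not of bounded type. By Lemma \ref{derivative}(1), Corollary \ref{decompose}(1) and Theorem \ref{dual}, every convergent sequence in $H$ is equicontinuous.

Let $p$ be a non-isolated point of a compact set $Q\subseteq H$, and assume $p\notin Q^\sharp$. Then there are $m\in\N$ and distinct $q_n\in Q$ with $q_n\to p$ and $m(q_n-p)=0$ for all $n$. The characters $q_n-p$ form an equicontinuous set and take values in $\frac1m\Z/\Z$. So the intersection $N$ of their kernels is open and contains $mG$. By hypothesis $G/N$ is finite, although it has infinitely many characters. This contradiction shows that $p\in Q^\sharp$.

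Thus Corollary \ref{decompose}(2) applies to every infinite compact subset of $H$, and by Theorem \ref{dual} all these sets are equicontinuous.
\end{proof}

\begin{corollary}\label{connected}
Let $G$ be a separable locally quasi-convex group with torsion-free dual, for instance a separable connected one. Then $G$ has a Mackey topology if and only if the topology $\kappa$ of uniform convergence on all compact subsets of $G^\wedge$ is compatible, and in this case the Mackey topology is $\kappa$. In particular, $G$ is Mackey if and only if it is $g$-barrelled.
\end{corollary}

\begin{proof}
The topology $\kappa$ is finer than every compatible topology, so it is the Mackey topology whenever it is compatible. Conversely, let $\mu$ be the Mackey topology. The dual of $(G,\mu)$ is $G^\wedge$, so its compact subsets are metrizable and $(G,\mu)$ has no non-trivial bounded discrete quotient. By Theorem \ref{separable} and the first sentence of the proof of Corollary \ref{torsionfree}, $(G,\mu)$ is $g$-barrelled. Hence $\mu=\kappa$.
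\end{proof}

\section{Open Questions}

Theorems \ref{countable}, \ref{metrizable} and \ref{separable} establish the same alternative for three classes of groups. We have not been able to decide whether it always holds.

\begin{question}
If $G$ is a Mackey group whose dual is not of bounded type, must $G$ be $g$-barrelled?
\end{question}

By Proposition \ref{easy}, a positive answer would mean that a Mackey topology exists exactly when the dual is of bounded type or the topology $\kappa$ above is compatible. Two special cases isolate the limits of our argument.

\begin{question}
Does Theorem \ref{separable} remain true without the hypothesis on discrete quotients?
\end{question}

\begin{question}
Is every connected Mackey group $g$-barrelled, even if it is neither separable nor metrizable?
\end{question}

\end{document}
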